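# Surveying Paradise: the independence of the tree ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brendle proved that no inclusion holds between the σ-ideals of Sacks, Miller, Laver, Matet, Mathias, Silver and willow tree forcing, and conjectured that their covering numbers can be separated too. We show in ZFC that the seven ideals are independent: for every subfamily, some set of reals belongs to exactly its members. We also show that each of the $2^7$ assignments of the values $\omega_1,\omega_2$ to their covering numbers is consistent. Both classifications extend to Mycielski's ideal $\mathfrak P_2$. This decides the conjecture for every pair of the eight ideals. It holds with one exception, since ZFC proves $\operatorname{cov}(s^0)\le\operatorname{cov}(\mathfrak P_2)$.

## Introduction

Marczewski [Mar] studied the sets of reals which can be avoided inside every perfect set. His definition makes sense for any forcing with trees, and so gives ideals $s^0$, $m^0$, $\ell^0$, $t^0$, $r^0$, $v^0$, $w^0$ for Sacks, Miller, Laver, Matet, Mathias, Silver and willow tree forcing. The main theorem of Brendle [Br] says that none of these is contained in another. He also showed that Mycielski's ideal $\mathfrak P_2$ lies in $v^0$ and $w^0$, and in none of the other five.

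This leaves room for relations among three or more ideals, such as $s^0\cap m^0\subseteq \ell^0$. In section 2 we show that there are none: all Boolean relations among the eight ideals follow from $\mathfrak P_2\subseteq v^0\cap w^0$ (Theorem 2.1).

An inequality $\operatorname{cov}(\mathcal I)<\operatorname{cov}(\mathcal J)$ is a strong form of $\mathcal I\not\subseteq\mathcal J$. Brendle conjectured that it is consistent whenever $\mathcal I\not\subseteq\mathcal J$ [Br, 3.4]. He obtained $\operatorname{cov}(v^0)<\operatorname{cov}(\mathfrak P_2)$ and $\operatorname{cov}(\ell^0)<\operatorname{cov}(m^0)$, and singled out $\operatorname{cov}(m^0)<\operatorname{cov}(\ell^0)$ and $\operatorname{cov}(w^0)<\operatorname{cov}(\mathfrak P_2)$ as open. Further cases follow from comparisons with classical cardinals [Br], [GRSS], [Pl]. The closest later work is by Kuiper and Spinas [KS]. They show that $\operatorname{cov}(s^0)$ is small in the Silver and uniform Sacks models, and that the covering numbers of the uniform Sacks ideal and of another Mycielski ideal, $\mathfrak C_2$, are small in the Sacks model. See also [Sp], and [Ba] for related results on quasi-generic reals. To our knowledge the general conjecture has remained open.

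In section 3 we determine all consistent ways of giving the values $\omega_1$ and $\omega_2$ to the eight covering numbers simultaneously (Theorem 3.1). The only constraints are that $\operatorname{cov}(s^0)$, $\operatorname{cov}(v^0)$ and $\operatorname{cov}(w^0)$ are at most $\operatorname{cov}(\mathfrak P_2)$. Thus the conjecture fails for the pair $(\mathfrak P_2,s^0)$ and holds for all others. Section 4 lists what we leave open.

Several ideas are borrowed. The recursions and two-dimensional trees of section 2 go back to [Br]. Reflection to a stage of cofinality $\omega_1$ is used in a similar way by Shelah and Spinas [SS], and our treatment of the tail of an iteration descends from Laver [La]. The analysis of names in 3.3 adapts the minimality arguments of Sacks, Miller, Gray (see [BKW]) and Grigorieff [Gr]. Part (i) of Lemma 4 is related to Dow's theorem that Laver forcing preserves ω-splitting families [Do].

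**Notation.** We identify a subset of $\omega$ with its characteristic function and its increasing enumeration. "Almost all" means all but finitely many. A set $y$ *splits* $a$ if $a\cap y$ and $a\setminus y$ are infinite. A string $u$ is a *splitting node* of a closed set $K\subseteq2^\omega$ if both $u^\frown0$ and $u^\frown1$ extend to points of $K$. The set of lengths of splitting nodes is $sp(K)$, and $K$ is *skew* if it has at most one splitting node of each length. We fix a bijection $\#:2^{<\omega}\to\omega$.

## § 1. Preliminaries

**1.1.** Every condition $T$ has a body $[T]\subseteq[\omega]^\omega$, and conditions are ordered by inclusion of bodies. We use the following dense parts of the forcings of [Br]. Here $\langle a_n\rangle$ is a sequence of nonempty finite sets, called *blocks*, with $\max a_n<\min a_{n+1}$, and $a_y=\bigcup_{n\in y}a_n$.

- *Sacks forcing* $\mathbb S$ consists of the compact perfect subsets of $[\omega]^\omega$. In *uniform Sacks forcing* $\mathbb U$, on each level either all nodes split or none does.
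- *Willow tree forcing* $\mathbb W$ has bodies $\{c\cup a_y:y\subseteq\omega\}$, where $c$ is infinite and disjoint from the blocks. In *Silver forcing* $\mathbb V$ the blocks are singletons.
- *Matet forcing* $\mathbb T$ has bodies $\{c\cup a_y:y\in[\omega]^\omega\}$, where $c\subseteq\min a_0$. In *Mathias forcing* $\mathbb R$ the blocks are singletons.
- *Miller forcing* $\mathbb M$ consists of trees of finite sets under end-extension. Each node has one or infinitely many immediate successors, and the nodes of the second kind, the *forks*, are cofinal. In *Laver forcing* $\mathbb L$ every node from the stem on is a fork.

We call $\mathbb S,\mathbb U,\mathbb W,\mathbb V$ *compact*. Conditions of the other four forcings are Miller trees. For such a tree, $succ_T(\tau)$ is the set of numbers which can follow $\tau$. Its *blocks* are the sets $\tau'\setminus\tau$, where $\tau$ is a fork and $\tau'$ is a next fork above it.

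Let $\overline T$ be the closure of $[T]$ in $2^\omega$. Put $sp(T)=sp(\overline T)$, and call $T$ skew if $\overline T$ is. For $\mathbb W,\mathbb V,\mathbb T,\mathbb R$ we have $sp(T)=\{\min a_n:n\in\omega\}$. For a Miller tree, $\overline T$ consists of $[T]$ and the forks, and $sp(T)$ is the union of the sets $succ_T(\tau)$ over the forks $\tau$. The tree is skew iff these sets are pairwise disjoint.

**1.2.** The σ-ideal $i^0$ of a forcing $\mathbb I$ consists of the $Y\subseteq[\omega]^\omega$ such that every $T\in\mathbb I$ has an extension whose body misses $Y$. For a partial function $f$ from $\omega$ to $2$, put $[f]=\{x\in[\omega]^\omega:x\supseteq f\}$. The σ-ideal $\mathfrak P_2$ consists of the $Y\subseteq[\omega]^\omega$ such that $\{x{\restriction}X:x\in Y\}\ne2^X$ for every infinite $X$. It is contained in $v^0$, $w^0$ and $u^0$ [Br, 3.1 and 3.3]. Put
$$\mathcal E=\{s^0,m^0,\ell^0,t^0,r^0,v^0,w^0,\mathfrak P_2\}.$$
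We use three easy facts.

(a) Each body contains $\mathfrak c$ pairwise disjoint bodies of its own kind. So $Y\in i^0$ if densely many $\mathbb I$-bodies meet $Y$ in fewer than $\mathfrak c$ points.

(b) A relatively closed set containing no $\mathbb I$-body is in $i^0$. Thus compact sets are in $m^0,\ell^0,t^0,r^0$, and bodies of skew conditions are in $w^0,v^0,t^0,r^0$.

(c) An almost disjoint family is in $\mathfrak P_2$, since at most one of its members almost contains a given infinite set.

**1.3.** All eight forcings are proper and have the Laver property. Recall that $M'$ has the *Laver property* over $M$ if every $\varphi\in\omega^\omega\cap M'$ bounded by a function of $M$ satisfies $\varphi(k)\in S_k$ for some $\langle S_k\rangle\in M$ with $|S_k|\le2^k$. Countable support iterations of proper forcings preserve this property. The compact forcings are $\omega^\omega$-bounding, and $\mathbb M$ adds no dominating real. The forcings $\mathbb L,\mathbb R,\mathbb T$ have *pure decision*: any sentence can be decided without changing the stem. See [BJ], [Mi], [Mat], [Bl].

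A condition $p$ in $\mathbb S,\mathbb U,\mathbb W,\mathbb V$ or $\mathbb T$ has a canonical homeomorphism $e_p:2^\omega\to\overline p$, whose $j$-th coordinate is the choice made at the $j$-th splitting. If $\dot x$ names a subset of $\omega$, then for densely many $p$ there is a continuous $f:2^\omega\to2^\omega$ with
$$p\Vdash\dot x=f(e_p^{-1}(\dot g)),$$
where $\dot g$ names the generic real. For compact forcings this is the usual fusion. For $\mathbb T$, choose blocks $b_0,b_1,\dots$ successively. Before choosing $b_j$, apply pure decision $2^j$ times to the remaining blocks, so that $\dot x\cap j$ is decided once we know which of $b_0,\dots,b_{j-1}$ lie in $\dot g$. This defines $f$ on all of $2^\omega$, finite sets included. The same argument gives the Laver property of $\mathbb T$.

**1.4.** Let $r=\{r_0<r_1<\cdots\}$ be Mathias generic over $M$, and put $\bar r_k=\{r_0,\dots,r_{k-1}\}$.

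(R1) Every dense subset of $([\omega]^\omega,\subseteq^*)$ in $M$ has a member $B\supseteq^*r$. In particular, no set in $M$ splits $r$, and no infinite subset of $r$ lies in $M$.

(R2) If $d:[\omega]^{<\omega}\to\omega$ is in $M$, then $r_k>d(\bar r_k)$ for almost all $k$.

(R3) If $\langle X_s:s\in[\omega]^{<\omega}\rangle\in M$ and each $X_s\cap r$ is finite, then $r_k\notin X_{\bar r_k}$ for almost all $k$.

The first two are standard. For (R3), use (R1) to find $B\supseteq^*r$ in $M$ which is split by no $X_s$. Then each $X_s\cap B$ is finite, and (R2) applies to $d(s)=\sup(X_s\cap B)$.

## § 2. The Boolean relations

**2.1. Theorem.** *Let $\mathcal A\subseteq\mathcal E$. The following are equivalent.*

*(i) Some set belongs to every ideal in $\mathcal A$ and to no ideal in $\mathcal E\setminus\mathcal A$.*

*(ii) If $\mathfrak P_2\in\mathcal A$, then $v^0,w^0\in\mathcal A$.*

We need two lemmas.

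**Lemma 1.** *There is a continuous injection $F:2^\omega\to[\omega]^\omega$ with the following property. For every perfect $P\subseteq2^\omega$ there is an infinite $X$ such that $\{y\in P:F(y){\restriction}X=f\}$ is a nonempty perfect set for every $f\in2^X$.*

*Proof.* Enumerate the clopen sets as $\langle C_n\rangle$, and put $F(y)=\{n:y\in C_n\}$. Given $P$, identify it with $2^\omega\times2^\omega$ by a homeomorphism. Choose $n_i$ with $C_{n_i}\cap P=\{(z,w):z(i)=1\}$, and let $X=\{n_i:i\in\omega\}$. ∎

A *grid* is a family $\{x_{z,w}:z,w\in2^\omega\}$ of distinct reals. Its *columns* are obtained by fixing $z$. A set is *thin* for the grid if it meets at most one column, or meets each column at most once. Fewer than $\mathfrak c$ thin sets cannot cover a grid: some column misses all those of the first kind, and those of the second kind cannot cover that column.

Call a pair $x\ne y$ *coarse* if three consecutive elements of $x\triangle y$ all lie in $x$ or all lie in $y$. Otherwise call it *fine*. Consider two properties of a grid.

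(α) Two distinct points are in the same column iff their intersection is infinite.

(β) Two distinct points are in the same column iff they form a fine pair.

**Lemma 2.** *Matet bodies contain grids with (α). Silver and Laver bodies contain grids with (β). Mathias bodies contain grids with both properties.*

*Proof.* For a Matet, Mathias or Silver condition put
$$x_{z,w}=c\cup\bigcup_n\big(a_{5k_n}\cup a_{5k_n+1}\cup a_{5k_n+2}\cup a_{5k_n+3+w(n)}\big),\qquad k_n=\#(z{\restriction}n).$$
Points in one column use the same groups of five blocks. Points in different columns share only finitely many groups. This gives (α) when $c$ is finite. Now suppose the blocks are singletons. Within a column, $x\triangle y$ consists of adjacent pairs having one element from each side. Across columns, it contains four consecutive elements from one side. This gives (β).

In a Laver tree, build nodes $\sigma_{u,v}$ for $u,v\in2^n$, starting from the stem. At stage $n+1$, initialize each $\sigma_{u,v}$ as $\sigma_{u{\restriction}n,v{\restriction}n}$. Then treat the $u\in2^{n+1}$ one after another, giving each three rounds. In a round, each $\sigma_{u,v}$ with this $u$ is extended by one number exceeding all numbers used so far. Put $x_{z,w}=\bigcup_n\sigma_{z{\restriction}n,w{\restriction}n}$. Property (β) follows as before. ∎

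*Proof of the Theorem.* Clearly (i) implies (ii). For the converse, we find for each $\mathcal J\in\mathcal E$ a set $X_{\mathcal J}\notin\mathcal J$ lying in all the other ideals, except that $X_{v^0}$ and $X_{w^0}$ are not required to lie in $\mathfrak P_2$. The union of the $X_{\mathcal J}$ for $\mathcal J\notin\mathcal A$ then witnesses (i).

Call a Miller tree *tidy* if the blocks given by distinct pairs $(\tau,\tau')$ lie one entirely below the other. Such a tree is skew, and its branches are almost disjoint. By choosing blocks one at a time, we see that tidy trees are dense in $\mathbb L$, and that tidy trees with all blocks of size at least 3 are dense in $\mathbb M$.

*The ideal $s^0$.* Take a skew perfect subset of the almost disjoint family $\{\{\#(z{\restriction}n):n\in\omega\}:z\in2^\omega\}$, and apply 1.2.

*The ideals $m^0$ and $w^0$.* By [Br, Theorem 2.2] there is $Y\in s^0\setminus m^0$. Choose a tidy $T\in\mathbb M$ with blocks of size at least 3, such that $Y$ meets the body of every extension of $T$. Since $[T]$ contains no Laver body, $Y\cap[T]$ works by 1.2.

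Likewise, [Br, Theorem 2.8] gives $Y\in s^0\setminus w^0$. Intersect it with the body of a willow condition whose blocks have size at least 2 and all of whose extensions meet $Y$. That body is compact and contains no Silver body.

*The ideal $\mathfrak P_2$.* Choose a perfect $P$ such that $K=F[P]$ is skew, and take $X$ from Lemma 1. Enumerate $2^X$ as $\langle f_\alpha:\alpha<\mathfrak c\rangle$. Enumerate as $\langle Q_\alpha:\alpha<\mathfrak c\rangle$ the perfect subsets of $K$ on which $x\mapsto x{\restriction}X$ is one-to-one. Pick $x_\alpha\in(K\cap[f_\alpha])\setminus\bigcup_{\beta\le\alpha}Q_\beta$.

The set of all $x_\alpha$ is not in $\mathfrak P_2$. Every perfect subset of $K$ has a perfect subset on which restriction to $X$ is constant or one-to-one, so this set is in $s^0$ by 1.2(a). It is in the other six ideals by 1.2(b).

*The ideals $\ell^0,v^0,t^0,r^0$.* Consider the following dense sets of conditions.

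- In $\mathbb S$: the sets homogeneous both for "fine or coarse" and for "finite or infinite intersection". These are dense by Galvin's theorem that a Borel two-colouring of the pairs from a perfect set has a perfect homogeneous set [Ke, 19.7].
- In $\mathbb M$: the tidy trees with blocks of size at least 3. All pairs of branches are coarse and almost disjoint.
- In $\mathbb L$: the tidy trees. All pairs are almost disjoint.
- In $\mathbb W$ and $\mathbb T$: the conditions with blocks of size at least 3. All pairs are coarse, and for $\mathbb W$ they have infinite intersection.
- In $\mathbb V$: all conditions. All pairs have infinite intersection.

Under (α), the listed bodies from $\mathbb S,\mathbb M,\mathbb L,\mathbb W,\mathbb V$ are thin. So is every $[f]$ with $f^{-1}(1)$ infinite. Under (β), the listed bodies from $\mathbb S,\mathbb M,\mathbb W,\mathbb T$ are thin.

Given $\mathbb J\in\{\mathbb L,\mathbb V,\mathbb T,\mathbb R\}$, choose $T^*\in\mathbb J$ as in the chart. The set $X_{j^0}$ will be a subset of $[T^*]$.

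| $\mathbb J$ | $T^*$ | $[T^*]$ already lies in | left to the recursion |
|---|---|---|---|
| $\mathbb L$ | tidy | $t^0,r^0,v^0,w^0,\mathfrak P_2$ | $s^0,m^0$ |
| $\mathbb V$ | arbitrary | $m^0,\ell^0,t^0,r^0$ | $s^0,w^0$ |
| $\mathbb T$ | blocks of size $\ge2$ | $r^0$ | $s^0,m^0,\ell^0,v^0,w^0,\mathfrak P_2$ |
| $\mathbb R$ | arbitrary | | all but $r^0$ |

Enumerate in type $\mathfrak c$ the extensions $T_\alpha$ of $T^*$, the infinite sets $X_\alpha$, and the listed bodies $K_\alpha$ for the ideals in the last column. At step $\alpha$, if $\mathbb J$ is $\mathbb T$ or $\mathbb R$, first choose $f_\alpha\in2^{X_\alpha}$ with infinitely many ones and with $x_\beta\notin[f_\alpha]$ for all $\beta<\alpha$. Then use a grid in $[T_\alpha]$ to choose $x_\alpha\in[T_\alpha]$ outside all $K_\beta$ and $[f_\beta]$ with $\beta\le\alpha$.

The set $\{x_\alpha:\alpha<\mathfrak c\}$ is not in $j^0$. It meets each $K_\beta$ in fewer than $\mathfrak c$ points and misses each $[f_\beta]$, so it lies in the required ideals. ∎

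**2.2.** Lemma 1 also gives the one exception to the conjecture. The argument is short, and we make no claim of priority for it.

**Proposition.** $\operatorname{cov}(s^0)\le\operatorname{cov}(\mathfrak P_2)$.

*Proof.* Let $Y\in\mathfrak P_2$ and let $P$ be perfect. Take $X$ from Lemma 1 and $f\in2^X$ with $Y\cap[f]=\emptyset$. Then $\{y\in P:F(y){\restriction}X=f\}$ is a perfect set missing $F^{-1}[Y]$. So $F$ pulls a cover by $\mathfrak P_2$-sets back to a cover by Marczewski null sets. ∎

## § 3. The covering numbers

**3.1. Theorem.** *Assume ZFC is consistent, and let $\mathcal A\subseteq\mathcal E$. The following are equivalent.*

*(i) It is consistent that $\operatorname{cov}(\mathcal I)=\omega_2$ for all $\mathcal I\in\mathcal A$ and $\operatorname{cov}(\mathcal I)=\omega_1$ for all $\mathcal I\in\mathcal E\setminus\mathcal A$.*

*(ii) If $\mathcal A$ contains one of $s^0,v^0,w^0$, then it contains $\mathfrak P_2$.*

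*For nonempty $\mathcal A$ satisfying (ii), the model can be chosen to satisfy $\mathfrak b=\mathfrak s=\mathfrak c=\omega_2$.*

**Corollary.** *For $\mathcal I,\mathcal J\in\mathcal E$, the inequality $\operatorname{cov}(\mathcal I)<\operatorname{cov}(\mathcal J)$ is consistent iff $\mathcal I\not\subseteq\mathcal J$ and $(\mathcal I,\mathcal J)\ne(\mathfrak P_2,s^0)$.*

For the Corollary, use $\mathcal A=\{\mathcal J\}$ if $\mathcal I=\mathfrak P_2$, and $\mathcal A=\{\mathcal J,\mathfrak P_2\}$ otherwise.

We shall iterate the forcings corresponding to $\mathcal A$ at stages of cofinality $\omega_1$, and Mathias forcing at all other stages. To keep $\operatorname{cov}(i^0)$ small, we produce a dense set of conditions such that each real lies in only countably many of their bodies.

### 3.2. Free conditions

From now on $h$ denotes a nondecreasing function from $\omega$ to $\omega$. An *$h$-gap* of $a\subseteq\omega$ is a pair $m<n$ of consecutive elements of $a$ with $h(m)<n$. The set $a$ is *$h$-sparse* if almost all pairs of consecutive elements are $h$-gaps. Subsets of $h$-sparse sets are $h$-sparse.

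To deal with $\mathfrak P_2$, let $\mathbb Y$ be the set of partial functions from $\omega$ to $2$ which take the value 1 infinitely often. Their bodies are compact, and we count $\mathbb Y$ as compact. Below, $\mathbb I$ is one of $\mathbb S,\mathbb W,\mathbb V,\mathbb M,\mathbb L,\mathbb T,\mathbb R,\mathbb Y$.

A condition $T\in\mathbb I$ is *free over* a set $N$ if the following hold for all $h\in N$.

(F1) $[T]\cap N=\emptyset$.

(F2) If $\mathbb I\ne\mathbb Y$, then $sp(T)$ is $h$-sparse.

(F3) If $\mathbb I\in\{\mathbb S,\mathbb M,\mathbb L\}$, then $T$ is skew.

(F4) If $\mathbb I\in\{\mathbb W,\mathbb V,\mathbb T,\mathbb R\}$, no set in $N$ splits $sp(T)$. If $\mathbb I\in\{\mathbb M,\mathbb L\}$, no set in $N$ splits any $succ_T(\tau)$.

(F5) If $\mathbb I\in\{\mathbb W,\mathbb M,\mathbb T\}$, almost all blocks of $T$ have an $h$-gap.

Freeness is absolute and passes to smaller $N$. By (F2) and (F5), every branch of a free noncompact condition has infinitely many $h$-gaps. For $\mathbb L$ and $\mathbb R$, every branch is $h$-sparse.

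**Lemma 3.** *Let $r$ be Mathias generic over $M$. In $M[r]$, every $T\in\mathbb I\cap M$ with $\mathbb I\ne\mathbb Y$ has an extension free over $M$. Every infinite $X\in M$ contains the domain of some $f\in\mathbb Y$ free over $M$, with $X\setminus\operatorname{dom}f$ infinite.*

*Proof.* For $\mathbb Y$, let $f$ alternate between 0 and 1 on the elements of $X$ whose indices lie in $r$. By (R1), $[f]\cap M=\emptyset$.

For the other forcings we shrink $T$ twice. For $\mathbb S,\mathbb W,\mathbb V$, pass to $\{e_T(y):r'\subseteq y\subseteq r\}$, where $r'$ is an infinite, coinfinite subset of $r$. For $\mathbb T,\mathbb R$, keep the blocks $a_n$ with $n\in r$. For $\mathbb M,\mathbb L$, keep at each fork the successors whose indices lie in $r$. By (R1), this secures (F4), and also (F1) in the compact cases. Both properties pass to extensions.

Next take a nondecreasing $d\in M[r]$ which eventually dominates every function in $M$. Choose splittings or blocks one at a time, each beginning above $d$ of all numbers used so far. This gives (F2) and (F3). For $\mathbb W,\mathbb T$, then merge the blocks in pairs. For $\mathbb M$, keep only one successor at every second fork along each branch. Each resulting block has a $d$-gap, which gives (F5). In the noncompact cases (F1) now follows, since every branch has infinitely many $h$-gaps for every $h\in M$. ∎

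Call $x\in[\omega]^\omega$ *$\mathbb I$-tame over $M$* if $M$ has a countable set $N$ of reals such that $x\notin[T]$ for every $T\in\mathbb I\cap M$ free over $N$. By (F1), reals of $M$ are tame.

Let $\mathbb J$ be one of the eight forcings of 1.1. Call $(\mathbb J,\mathbb I)$ *admissible* if $\mathbb J\ne\mathbb I$ and, in case $\mathbb I=\mathbb Y$, the forcing $\mathbb J$ is noncompact.

### 3.3. Adding one real

**Lemma 4.** *Let $\mathbb J\ne\mathbb R$, let $g$ be $\mathbb J$-generic over $M$, and let $x\in[\omega]^\omega\cap M[g]$.*

*(i) There is $\pi\in\omega^\omega\cap M$ with $\pi[x]=\omega$.*

*(ii) If $(\mathbb J,\mathbb I)$ is admissible, then $x$ is $\mathbb I$-tame over $M$.*

*Proof.* Both claims are clear for $x\in M$. So work in $M$, and let $p$ force that $\dot x$ is a new infinite set. We find suitable extensions $q\le p$, together with auxiliary objects.

For (ii), let $N$ be the set of reals of a countable elementary submodel containing these objects. We assume that $T\in\mathbb I$ is free over $N$ and that some $q'\le q$ forces $\dot x\in[T]$, and derive a contradiction. The chart shows which of the arguments below treats each admissible pair.

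| $\mathbb J\backslash\mathbb I$ | $\mathbb S$ | $\mathbb W$ | $\mathbb V$ | $\mathbb M$ | $\mathbb L$ | $\mathbb T$ | $\mathbb R$ | $\mathbb Y$ |
|---|---|---|---|---|---|---|---|---|
| $\mathbb S$ | | 2 | 2 | 1 | 1 | 1 | 1 | |
| $\mathbb U$ | 6 | 8 | 8 | 1 | 1 | 1 | 1 | |
| $\mathbb W$ | 6 | | 7 | 1 | 1 | 1 | 1 | |
| $\mathbb V$ | 6 | 9 | | 1 | 1 | 1 | 1 | |
| $\mathbb M$ | 3 | 3 | 3 | | 4 | 2 | 2 | 3 |
| $\mathbb L$ | 3 | 3 | 3 | 5 | | 2 | 2 | 3 |
| $\mathbb T$ | 10 | 10 | 10 | 6 | 6 | | 7 | 10 |

**(1)** If $\mathbb J$ is compact, some $q\le p$ forces $\dot x$ to meet every interval of a fixed interval partition. This gives (i). It also gives an $h$ for which $\dot x$ has no $h$-gap, so $T$ cannot be noncompact.

#### Sacks, Miller and Laver forcing

We show that in these cases some $q\le p$ forces $\dot x$ into a skew closed set $K$ coded in $M$. For $\mathbb S$, make the function $f$ of 1.3 one-to-one by the usual fusion, and pull back a skew perfect subset of its range.

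Let $\mathbb J$ be $\mathbb M$ or $\mathbb L$. Write $q_\sigma$ for the restriction of $q$ to $\sigma$. There are $q\le p$ and $z_\sigma\in2^\omega$, for the forks $\sigma$ of $q$, such that

$(*)$ for each $\sigma$ and $m$, almost all next forks $\sigma'$ above $\sigma$ satisfy $q_{\sigma'}\Vdash\dot x{\restriction}m=z_\sigma{\restriction}m$.

Indeed, decide $\dot x{\restriction}i$ above the $i$-th successor of the stem, using pure decision for $\mathbb L$. Keep infinitely many successors along which these values converge, and repeat at the next forks. Note that $(*)$ implies $z_{\sigma'}\to z_\sigma$.

Call $\sigma$ *active* if $z_{\sigma'}\ne z_\sigma$ for infinitely many next forks $\sigma'$. We thin out $q$ in $\omega$ steps, starting with its stem and $m_0=0$, and attending to every chosen fork infinitely often. At step $j$, attending to $\sigma$, add a new next fork $\sigma'$ with $q_{\sigma'}\Vdash\dot x{\restriction}m_j=z_\sigma{\restriction}m_j$. Choose it and $m_{j+1}>m_j$ so that:

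- if $\sigma$ is inactive, then $z_{\sigma'}=z_\sigma$;
- if $\sigma$ is active, then $z_{\sigma'}$ differs from $z_\sigma$ somewhere in $[m_j,m_{j+1})$, and has an element in this interval.

The last requirement can be met. If $z_\sigma$ is infinite, choose $z_{\sigma'}$ to agree with it past an element $\ge m_j$. If $z_\sigma$ is finite, choose $z_{\sigma'}$ to agree with it past its maximum, so that the first difference belongs to $z_{\sigma'}$.

Call the resulting tree $q$ again. If $\sigma'$ was added at step $j$, then $q_{\sigma'}\Vdash\dot x{\restriction}m_{j+1}=z_{\sigma'}{\restriction}m_{j+1}$, because its next forks were added later. So $\dot x$ is the limit of the $z_\sigma$ along the generic branch, and lies in the closure $K$ of all the $z_\sigma$. By induction, step $j$ creates at most one splitting node of $K$, and its length lies in $[m_j,m_{j+1})$. Hence $K$ is skew.

Since $\dot x$ is new, the generic branch passes through infinitely many active forks. If step $j$ attends to an active $\sigma$, let $\pi$ on $[m_j,m_{j+1})$ be the number of active forks strictly below $\sigma$. Elsewhere let $\pi$ be 0. Then $q\Vdash\pi[\dot x]=\omega$, which proves (i).

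**(2)** Suppose $\mathbb I\in\{\mathbb W,\mathbb V,\mathbb T,\mathbb R\}$. The closed set $K\cap\overline T$ is coded in $M$ and acquires a new real, so it has a perfect subset. Let $v,v'$ be incompatible nodes of that subset. Let $Y_v\in N$ be the set of lengths of splitting nodes of $K$ extending $v$. Both $Y_v$ and $Y_{v'}$ meet $sp(T)$ infinitely often, and they are disjoint because $K$ is skew. This contradicts (F4).

**(3)** Suppose $\mathbb J\in\{\mathbb M,\mathbb L\}$. By $(*)$, $z_\sigma\in\overline T$ for every fork $\sigma$ of $q'$. For compact $T$ this contradicts (F1).

**(4)** Miller forcing adds no dominating real. So some $q\le p$ forces, for a fixed $h$, that $\dot x$ is not $h$-sparse. This excludes $\mathbb I=\mathbb L$.

**(5)** Suppose $\mathbb J=\mathbb L$ and $\mathbb I=\mathbb M$. By (3) and (F1), $z_\sigma$ is a fork of $T$ for every fork $\sigma$ of $q'$. Some such $\sigma$ is active, since $\dot x$ is new.

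For almost all next forks $\sigma'$ of $\sigma$ in $q$, the set $z_{\sigma'}$ properly end-extends $z_\sigma$, and $k_{\sigma'}=\min(z_{\sigma'}\setminus z_\sigma)$ tends to infinity. So there is $h\in N$ with $\max z_{\sigma'}\le h(k_{\sigma'})$ for all these $\sigma'$ with $z_{\sigma'}$ finite. Infinitely many of these $\sigma'$ are forks of the Laver tree $q'$. For each of them, the block of $T$ above $z_\sigma$ beginning with $k_{\sigma'}$ is an initial segment of $z_{\sigma'}\setminus z_\sigma$, and so has no $h$-gap. This contradicts (F5).

#### The uniform forcings

Let $\mathbb J\in\{\mathbb U,\mathbb W,\mathbb V,\mathbb T\}$.

**Claim.** *There are $q\le p$, a continuous $f:2^\omega\to2^\omega$ with $q\Vdash\dot x=f(e_q^{-1}(\dot g))$, and intervals $I_j=[m_j,m_{j+1})$ partitioning $\omega$, with the following properties.*

*(a) If $y,y'$ first differ at $j$, then $f(y),f(y')$ first differ in $I_j$.*

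*(b) For $\mathbb W$ and $\mathbb T$: in (a) they differ in at least two places of $I_j$. Also $y(j)=1$ implies $f(y)\cap I_j\ne\emptyset$.*

*(c) For $\mathbb U$: in (a) they differ on every $I_i$ with $i\ge j$.*

*(d) For $\mathbb V$: if $y,y'$ differ only at $j$, and $f(y),f(y')$ agree on some $I_i$ with $i>j$, then they agree on $[m_i,\infty)$.*

*Proof.* By 1.3 we may assume that $p$ has such a continuous function $f$. Since $\dot x$ is new, $f$ takes infinitely many values on every basic open set. Say that a string $t$ *decides* a place $n$ if $f(y)(n)$ is constant for $y\supseteq t$.

We build strings $t_u$ for $u\in2^j$, of equal length for each $j$, which decide all places below $m_j$. Put $m_0=0$. Stage $j$ starts from the strings $t_u{}^\frown i$ and prolongs them finitely many times, as described below. At the end, choose $m_{j+1}$ above $m_j$ and all places used. Pad all strings with the same number of zeros, so that they decide every place below $m_{j+1}$. The results are the $t_{u^\frown i}$. The set $\{\bigcup_jt_{y{\restriction}j}:y\in2^\omega\}$ will define $q$, and we reparametrize $f$ by $y$.

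Given strings $t,t'$ of equal length and a number $m$, there are $w$ and $n\ge m$ such that $t^\frown0^{|w|}$ and $t'^\frown w$ decide $n$ differently. This is because only finitely many sets agree with $f(t^\frown00\cdots)$ from $m$ on. Similarly, some $t'^\frown w$ decides some $n\ge m$ with value 1.

For $\mathbb U$, start with $t_\emptyset=\emptyset$. At stage $j$, apply the first observation above $m_j$ to each pair of current strings in turn, prolonging the other strings by zeros. This gives (a) and (c).

For $\mathbb W$ and $\mathbb T$, start in the same way. For each $u\in2^j$, apply the first observation twice and the second once to the current strings indexed by $u^\frown0$ and $u^\frown1$. Use new places $\ge m_j$ each time. Always prolong all strings whose index ends in 1 by $w$, and all others by zeros. Then $q$ is obtained by merging and discarding blocks, and (a) and (b) hold.

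For $\mathbb V$, write $t\sim t'$ if $|t|=|t'|$ and $f(t^\frown y)=f(t'^\frown y)$ for all $y$. There is a string $s$ such that
$$t^\frown0^\frown w\not\sim t^\frown1^\frown w\quad\text{for all }t\supseteq s\text{ and all }w.$$
Otherwise, build $s_0=\emptyset$, $s_j'\supseteq s_j$ and $w_j$ with $s_{j+1}=s_j'^\frown0^\frown w_j\sim s_j'^\frown1^\frown w_j$. Consider the Silver cube which is free at the coordinates $|s_j'|$ and agrees with $\bigcup_js_j$ elsewhere. By induction, each of its strings of length $|s_j|$ is equivalent to $s_j$. By continuity $f$ is constant on this cube, which is impossible.

Now put $t_\emptyset=s$. At stage $j$, go through all pairs of current strings. If some common prolongation makes the two strings decide a place $\ge m_j$ differently, append it to all current strings. By the choice of $s$, this always succeeds for the pair indexed by $u^\frown0,u^\frown1$, which gives (a). If it fails for a pair, their $f$-values agree from $m_j$ on under every common continuation, which gives (d). ∎

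For $\mathbb J=\mathbb T$ we can now prove (i). Divide the indices $j$ into consecutive groups of sizes $1,2,3,\dots$. Let $\pi$ have value $i$ on $I_j$ when $j$ is the $i$-th member of its group, counting from 0. Merge the blocks of $q$ within each group. By (b), the resulting condition forces $\pi[\dot x]=\omega$.

For (ii), let $h(m)=m_{j+2}$ for $m\in I_j$, and put $C=e_q^{-1}[\overline{q'}]$. By continuity, $f[C]\subseteq\overline T$. The set $sp(C)$ is infinite, and at each level in it all nodes of $C$ split.

**(6)** Suppose $\mathbb I\in\{\mathbb S,\mathbb M,\mathbb L\}$. At each level $j\in sp(C)$ except the first, $C$ has two splitting nodes. By (a), they give two distinct splitting nodes of $\overline T$ with lengths in $I_j$. The lengths differ by (F3), contradicting (F2).

**(7)** Suppose $\mathbb J\in\{\mathbb W,\mathbb T\}$ and $\mathbb I\in\{\mathbb V,\mathbb R\}$. Points of $\overline T$ differ only on $sp(T)$. By (b), $sp(T)$ has two elements in $I_j$ for every $j\in sp(C)$, contradicting (F2).

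**(8)** Suppose $\mathbb J=\mathbb U$ and $\mathbb I\in\{\mathbb V,\mathbb W\}$. By (c), the union of the blocks of $T$ meets almost every $I_j$. So it has only finitely many $h$-gaps, contradicting (F2) or (F5).

**(9)** Suppose $\mathbb J=\mathbb V$ and $\mathbb I=\mathbb W$. For $j\in sp(C)$, take $y,y'\in C$ differing only at $j$. By (a) and (d), the set $f(y)\triangle f(y')$ begins in $I_j$ and has no $h$-gap. It is a union of blocks of $T$, so its first block has no $h$-gap. This happens for infinitely many $j$, contradicting (F5).

**(10)** Suppose $\mathbb J=\mathbb T$. Then $C$ contains a finite set $y$, and $f(y)\in N\cap\overline T$. For compact $T$ this contradicts (F1). ∎

### 3.4. The tail of the iteration

For an infinite set $B$, write $n^+$ for the least element of $B$ above $n$. Write $n^-$ for the largest element of $B$ below $n$, or 0 if there is none. If $B\in M$, then (R2) also gives $r_k^->d(\bar r_k)$ for almost all $k$, for every $d\in M$.

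**Lemma 5.** *Let $r$ be Mathias generic over $M$, let $M'$ have the Laver property over $M[r]$, and let $x\in[\omega]^\omega\cap M'$. In $M$ there are a countable $Z\subseteq[\omega]^\omega$, a countable family $\mathcal F\subseteq\omega^\omega$ of functions tending to infinity, and $B\supseteq^*r$, with the following property. Whenever $T\in\mathbb I\cap M$, $x\in[T]$ and $[T]\cap Z=\emptyset$:*

*(a) $T$ is noncompact;*

*(b) $x\cap[r_k^+,r_{k+1}^-)=\emptyset$ for almost all $k$;*

*(c) for infinitely many $\tau\in T$ there is $\phi\in\mathcal F$ with $\phi[r]\subseteq^*succ_T(\tau)$.*

*Proof.* By the Laver property, $M[r]$ has a sequence whose $k$-th term is a list of $2^k$ subsets of $r_k$, one of which is $x\cap r_k$. Given $\bar r_{k+1}$, there are only finitely many possible $k$-th lists. So pure decision and fusion give, in $M$, sets $\Phi_i(s,n)\subseteq n$ for $i<2^{|s|}$ such that for almost all $k$,
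$$x\cap r_k\in\{\Phi_i(\bar r_k,r_k):i<2^k\}.$$

By (R1), choose $B\supseteq^*r$ in $M$ such that all limits $z_{s,i}=\lim_{n\in B}\Phi_i(s,n)$ exist in $2^\omega$. We may also require, for consecutive $m<n$ in $B$ and $s\subseteq m+1$, that
$$\Phi_i(s,n)\cap m=z_{s,i}\cap m,\qquad\text{and}\qquad z_{s,i}\subseteq n\ \text{ if }z_{s,i}\text{ is finite}.$$

Let $Z$ consist of the infinite $z_{s,i}$. For $i<2^{|s|+1}$, put
$$\phi_{s,i}(n)=\min\big(z_{s\cup\{n\},i}\setminus n^-\big)$$
if $n$ lies above $s$ and this set is nonempty, and $\phi_{s,i}(n)=n$ otherwise. These functions form $\mathcal F$.

For almost all $k$ we can pick $z_k\in\{z_{\bar r_k,i}:i<2^k\}$ which agrees with $x$ below $r_k^-$. Let $T$ be as in the statement. Choose $d\in M$ such that no $z_{s,i}\notin\overline T$ agrees below $d(s)$ with a point of $\overline T$. Since $x\in\overline T$, (R2) gives $z_k\in\overline T$ for almost all $k$. As $\overline T\cap Z=\emptyset$, these $z_k$ are finite. This proves (a).

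Moreover, $z_k\subseteq r_{k-1}^+\le r_k^-$ for almost all $k$. Hence
$$x\cap r_k^-=z_k=x\cap r_{k-1}^+,$$
which proves (b).

For (c), suppose the set $E$ of such nodes $\tau$ is finite. Put
$$X_s=\bigcup\big\{\phi_{s,i}^{-1}[succ_T(\tau)]:i<2^{|s|+1},\ \tau\in T\setminus E,\ \tau\subseteq(\sup s)^+\big\}.$$
This is a finite union of sets in $M$, none of which almost contains $r$. So $X_s\cap r$ is finite. By (R3), $r_k\notin X_{\bar r_k}$ for almost all $k$.

On the other hand, $x$ meets $[r_k^-,r_k^+)$ for infinitely many $k$, by (b). For large such $k$, the node $z_k$ is outside $E$. The next element of $x$ after it is $\min(z_{k+1}\setminus r_k^-)=\phi_{\bar r_k,i}(r_k)$ for some $i$. Thus $r_k\in X_{\bar r_k}$, a contradiction. ∎

**Lemma 6.** *Let $(\mathbb J,\mathbb I)$ be admissible. Let $g$ be $\mathbb J$-generic over $M$, and let $r$ be Mathias generic over $M[g]$. Suppose $M'\supseteq M[g][r]$ has the Laver property over both $M[g]$ and $M[g][r]$. Then every $x\in[\omega]^\omega\cap M'$ is $\mathbb I$-tame over $M$.*

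*Proof. Case 1: $\mathbb J=\mathbb R$.* We ignore the second Mathias real, write $r$ for $g$, and apply Lemma 5 over $M$. Let $N$ be the set of reals of a countable elementary submodel containing $Z,\mathcal F,B$. Suppose $T\in M$ is free over $N$ and $x\in[T]$. By (F1), the conclusions of Lemma 5 hold. By (a), $\mathbb I$ is $\mathbb M$, $\mathbb L$ or $\mathbb T$.

Suppose $\mathbb I$ is $\mathbb M$ or $\mathbb L$. By (c), there are distinct forks $\tau,\tau'$ and $\phi,\phi'\in\mathcal F$ with $\phi(n)\in succ_T(\tau)$ and $\phi'(n)\in succ_T(\tau')$ for almost all $n\in r$. By (F3), these two numbers are distinct elements of $sp(T)$. Since $\phi,\phi'$ tend to infinity, some $h\in N$ satisfies
$$\max\{\phi(n),\phi'(n)\}\le h(\min\{\phi(n),\phi'(n)\})\quad\text{for all }n.$$
This contradicts (F2).

Suppose $\mathbb I=\mathbb T$, and let $h(m)=m^{++}$. By (F5), infinitely many blocks contained in $x$ have an $h$-gap $u<v$. By (b), for large $u$ we have $u\in[r_k^-,r_k^+)$ for some $k$. Then $v>r_k^+$, and so $v\ge r_{k+1}^-$. Let $d(s)$ bound all blocks of $T$ which begin below $(\sup s)^+$. We get $r_{k+1}^-\le d(\bar r_{k+1})$ for infinitely many $k$, contradicting (R2).

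*Case 2: $\mathbb J\ne\mathbb R$.* Apply Lemma 5 over $M[g]$. By Lemma 4(ii), each $z\in Z$ is $\mathbb I$-tame over $M$, with some witness $N_z$.

We claim that for each $\phi\in\mathcal F$ there is a countable $N_\phi\in M$ such that every $A\in M$ with $\phi[r]\subseteq^*A$ is split by a member of $N_\phi$.

Given an infinite $D\in M[g]$, Lemma 4(i) provides $\pi:\omega\to2^{<\omega}$ in $M$ which maps $\phi[D]$ onto $2^{<\omega}$. So $D$ has an infinite subset which $\pi\circ\phi$ maps injectively into the initial segments of the characteristic function of $g$. By (R1), some set of this kind almost contains $r$. For the corresponding $\pi$, let $N_\phi$ consist of the sets $Y_u=\{n:u\subseteq\pi(n)\}$.

Then $\phi[r]\subseteq^*Y_u$ for every initial segment $u$ of $g$. If $A\supseteq^*\phi[r]$ is split by no $Y_u$, it follows that $g=\bigcup\{u:A\subseteq^*Y_u\}$. Hence $A\notin M$, proving the claim.

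By properness, the union of all $N_z$ and $N_\phi$ is contained in a countable $N\in M$. Suppose $T\in M$ is free over $N$ and $x\in[T]$. Then $[T]\cap Z=\emptyset$. By Lemma 5, $T$ is noncompact and some $succ_T(\tau)$ almost contains some $\phi[r]$. The claim now contradicts (F4). ∎

### 3.5. Proof of Theorem 3.1

That (i) implies (ii) follows from Proposition 2.2 and $\mathfrak P_2\subseteq v^0\cap w^0$. For $\mathcal A=\emptyset$, any model of CH witnesses (i). So assume that $\mathcal A$ is nonempty and satisfies (ii).

Let $\mathcal B$ consist of the forcings $\mathbb J$ with $j^0\in\mathcal A$, together with $\mathbb U$ if $\mathfrak P_2\in\mathcal A$. In a model $V$ of GCH, partition $\{\gamma<\omega_2:\operatorname{cf}\gamma=\omega_1\}$ into stationary sets $E_{\mathbb J}$ for $\mathbb J\in\mathcal B$. Iterate with countable support for $\omega_2$ steps, using $\mathbb J$ at stages in $E_{\mathbb J}$ and $\mathbb R$ at all other stages. Write $V_\alpha$ for the extension by the first $\alpha$ steps.

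We use the standard facts about such iterations [BJ].

- Cardinals are preserved, and the iteration has the $\omega_2$-chain condition.
- CH holds in $V_\alpha$ for $\alpha<\omega_2$, and $\mathfrak c=\omega_2$ at the end.
- No real first appears at a stage of uncountable cofinality.
- The final model has the Laver property over every $V_\alpha$.

The cofinally many Mathias reals give $\mathfrak b=\mathfrak s=\omega_2$.

*The large covering numbers.* This is the usual reflection argument (see [JMS, Theorem 1.2]). Let $\mathbb J\in\mathcal B$ and let $Y_\eta\in j^0$ for $\eta<\omega_1$. Put $D_\eta=\{T\in\mathbb J:[T]\cap Y_\eta=\emptyset\}$. By the chain condition and CH in the intermediate models, there is $\gamma\in E_{\mathbb J}$ such that each $D_\eta\cap V_\gamma$ belongs to $V_\gamma$ and is dense in $\mathbb J\cap V_\gamma$. The generic real added at stage $\gamma$ lies in no $Y_\eta$. Hence $\operatorname{cov}(j^0)=\omega_2$. If $\mathfrak P_2\in\mathcal A$, then $\mathfrak P_2\subseteq u^0$ gives $\operatorname{cov}(\mathfrak P_2)=\omega_2$.

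*The small covering numbers.* Let $\mathcal I\in\mathcal E\setminus\mathcal A$. Let $\mathbb I$ be its forcing, or $\mathbb Y$ if $\mathcal I=\mathfrak P_2$. By (ii), the pair $(\mathbb J,\mathbb I)$ is admissible for every $\mathbb J\in\mathcal B$.

In the final model, enumerate $\mathbb I$ as $\langle S_\xi:\xi<\omega_2\rangle$. If $\mathbb I=\mathbb Y$, let the $S_\xi$ enumerate $[\omega]^\omega$ instead. Choose strictly increasing successor ordinals $\delta_\xi<\omega_2$ with $S_\xi\in V_{\delta_\xi}$. Lemma 3 gives $T_\xi\in V_{\delta_\xi+1}$ free over $V_{\delta_\xi}$, with $T_\xi\le S_\xi$. If $\mathbb I=\mathbb Y$, the domain of $T_\xi$ is instead a coinfinite subset of $S_\xi$.

**Claim.** *Every real lies in only countably many of the sets $[T_\xi]$.*

*Proof.* Suppose $x$ lies in uncountably many. Let $\gamma$ be the supremum of $\delta_\xi$ over the first $\omega_1$ such indices $\xi$. Then $\operatorname{cf}\gamma=\omega_1$, so stage $\gamma$ uses a forcing from $\mathcal B$, and stage $\gamma+1$ uses $\mathbb R$. By Lemma 6, $x$ is $\mathbb I$-tame over $V_\gamma$, with some witness $N$.

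Since $N$ is coded by a real, $N\in V_\delta$ for some $\delta<\gamma$. Choose $\xi$ with $x\in[T_\xi]$ and $\delta<\delta_\xi<\gamma$. Then $T_\xi\in V_\gamma$ is free over $N$, so $x\notin[T_\xi]$, a contradiction. ∎

For each $\xi$, choose extensions $T_{\xi,\eta}$ of $T_\xi$, for $\eta<\omega_1$, with pairwise disjoint bodies. If $\mathbb I=\mathbb Y$, take distinct extensions of the function $T_\xi$ to the domain $S_\xi$. Each set
$$Y_\eta=[\omega]^\omega\setminus\bigcup_{\xi<\omega_2}[T_{\xi,\eta}]$$
belongs to $\mathcal I$. By the Claim, every real belongs to all but countably many $Y_\eta$. So these sets cover $[\omega]^\omega$. As $\mathcal I$ is a proper σ-ideal, $\operatorname{cov}(\mathcal I)=\omega_1$. ∎

## § 4. Remarks and questions

**4.1.** For $\mathcal A=\{r^0\}$ our model is the Mathias model. So in that model the other seven covering numbers are all $\omega_1$. The choices $\mathcal A=\{\ell^0\}$ and $\mathcal A=\{\mathfrak P_2\}$ give the two inequalities singled out in [Br, 3.4].

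For the other choices of $\mathcal A$, the proof uses the interleaved Mathias reals. In particular, it does not compute $\operatorname{cov}(w^0)$ in the pure iteration of $\mathbb U$, about which [Br] also asks. Nor do we decide whether ZFC proves that $\ell^0$ and $t^0$ are orthogonal [Br, 2.10].

**4.2.** Countable support limits us to two values.

**Question.** *Can three of the eight covering numbers be pairwise distinct?*
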